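\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem*{notterm}{Notation and Conventions}

\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\NT}{\widehat{G}\smallsetminus\set{\mathbf{1}_G}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Mixing Criterion for Motion Groups]{An Elementary Proof of
the Mixing Criterion for Locally Compact Motion Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

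\begin{abstract}
Let $G$ be the semi-direct product of a locally compact Abelian group
and a compact group acting on it. Anoussis and Gatzouras proved that a
spread-out probability measure on $G$ is mixing by convolutions exactly
when its Fourier transform has spectral radius less than one at every
non-trivial irreducible representation. We give a short proof, in which
a lower bound for the convolution powers replaces their spectral radius
formula, spectral synthesis, and all knowledge of the unitary dual.
Their regularity hypothesis is not needed, and their results on
ergodicity and weak mixing in motion groups follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the main theorem of Anoussis and
Gatzouras \cite{AG} by elementary means.

A \emph{motion group} is a semi-direct product $G=A\times_\varphi K$ of
locally compact Hausdorff groups, where $A$ is Abelian and $K$ is
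compact. Let $\mu$ be a regular Borel probability measure on $G$, with
convolution powers $\mu^n$. It is \emph{spread-out} if some $\mu^n$ is
not singular with respect to left Haar measure $\lambda_G$, and it is
\emph{mixing by convolutions} if
\[ \lim_{n\to\infty}\norm{f*\mu^n}_1=0\qquad\forall\,f\in L^1_0(G), \]
where $L^1_0(G)$ consists of the integrable functions of integral zero.
For spread-out $\mu$ on a motion group we prove the following.
\begin{itemize}
\item[(A)] $\mu$ is mixing by convolutions if and only if
\begin{equation}\label{SR}
\varrho\bigl(\hmu(U)\bigr)<1\qquad\forall\,[U]\in\NT
\end{equation}
(Theorem \ref{main}).
\item[(B)] $\mu$ is ergodic by convolutions if and only if
\begin{equation}\label{S}
1\notin\sigma\bigl(\hmu(U)\bigr)\qquad\forall\,[U]\in\NT
\end{equation}
(Corollary \ref{erg}).
\item[(C)] Weak mixing and mixing by convolutions are equivalent for
$\mu$ (Corollary \ref{weak}).
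\end{itemize}
These are Theorem 5.1, Theorem 6.3 and Corollary 7.2 of \cite{AG},
except that we do not require $G$ to act regularly on $\widehat{A}$.
The main result is (A); the other two are deduced from it.

For Abelian groups (A) is due to Foguel \cite{Fog}, and the proof in
\cite{AG} extends the treatment of that case by Ramsey and Weit
\cite{RW}. Its sufficiency part rests on a spectral radius formula for
measures, which requires Mackey's description of $\widehat{G}$, a
Riemann--Lebesgue lemma and the symmetry of $L^1(G)$. It continues with
Ludwig's theorem on spectral synthesis and a Peter--Weyl and Jordan form
analysis on $K$. The necessity part uses the CCR property and the
Yosida--Kakutani theory of quasi-compact operators. For second countable
groups one can also approach sufficiency through boundary theory. As
explained in \cite[Section 8]{AG}, ergodicity then follows from the
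description of $\widehat{G}$ and Jaworski's Choquet--Deny theorem for
groups of polynomial growth \cite{Jaw}, which depends on the structure
theory of those groups. For the remaining passage from ergodicity to
mixing, see \cite{Gla,LW}.

None of these results is used here. Beyond the basic properties of
convolution, we need only Schur's lemma, the Krein--Milman theorem, and
the fact that extreme functions of positive type come from irreducible
representations. Necessity is a direct application of Schur's lemma
(Section \ref{nec}). For sufficiency we first show that, under
\eqref{SR}, every compact set has a translate on which some $\mu^n$
dominates a multiple of Haar measure (Sections \ref{open} and
\ref{lower}). A single inequality then allows us to insert any compactly
supported continuous density among the steps of the random walk. We use
it twice, with a density that is almost invariant under a compact subset
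of $A$ and with one that is invariant under $K$ (Section \ref{mixing}).

Several of the ideas are borrowed. The open semigroup $S$ attached to a
spread-out measure, the set $SS^{-1}$, and the plan of first showing that
the elements of $A$ are periods belong to the classical theory of
harmonic functions on groups; see Azencott \cite[Chapter IV]{Az},
Guivarc'h \cite{Gui} and Jaworski \cite{Jaw}, and \cite{BF} for a recent
use of periods with bounded conjugacy classes. Lemma \ref{semigroup}
uses Ore's common multiples. Lemma \ref{subgroup} is
\cite[Lemma 8.1]{AG} for a general group, proved in the manner of the
Gelfand--Raikov theorem. Lemma \ref{insert} is a variant of Doeblin's
minorization argument and is akin to the zero--two laws. Central
measures carried by $A$ appear in \cite{AG}, where they serve for the
opposite implication. What we contribute is the resulting direct proof.

\begin{notterm}
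We regard $A$ and $K$ as subgroups of $G=AK$, written multiplicatively
with identity $e$. The projection $\pi\colon G\to K$ is an open
homomorphism with kernel $A$, and $\lambda_K$ is the Haar probability
measure of $K$. The conjugacy class in $G$ of $a\in A$ is the compact
set $\set{\kappa a\kappa^{-1}\colon\kappa\in K}\subseteq A$.

$M(G)$ is the algebra of complex regular Borel measures with the total
variation norm; it contains $L^1(G)$ as a two-sided ideal. If $\mu$ is a
spread-out probability measure, the Lebesgue decomposition of a suitable
power reads
\begin{equation}\label{leb}
\mu^r=g+\omega,\qquad 0\ls g\in L^1(G),\quad \omega\gr0,\quad
\norm{\omega}<1 .
\end{equation}
We say that $\mu\gr c\lambda_G$ \emph{on} $E$ if
$\mu(B)\gr c\lambda_G(B)$ for all Borel sets $B\subseteq E$.

Representations are unitary and strongly continuous, $\widehat{G}$ is
the set of classes of irreducible ones, and $\mathbf{1}_G$ is the
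trivial one. For $\theta\in M(G)$ we put
$\widehat{\theta}(U):=\int_G U(x^{-1})\,d\theta(x)$, so that
$\norm{\widehat{\theta}(U)}\ls\norm{\theta}$ and
$\widehat{\theta*\mu}(U)=\hmu(U)\,\widehat{\theta}(U)$. The symbols
$\sigma$ and $\varrho$ stand for spectrum and spectral radius.
\end{notterm}

\section{Necessity of the Spectral Condition}\label{nec}

\begin{proposition}\label{necessity}
A spread-out probability measure $\mu$ on a motion group $G$ which is
mixing by convolutions satisfies \eqref{SR}.
\end{proposition}

\begin{proof}
Let $[U]\in\NT$. We first find a probability measure $\nu$ such that
$\hnu(U)=cI$ with $c\neq1$. If $U$ is trivial on $A$, take
$\nu:=\lambda_K$. The vectors in the range of $\hnu(U)$ are fixed by
$K$, hence by $G$, and so $\hnu(U)=0$. Otherwise choose $a\in A$ and a
unit vector $u$ with $U(a)u\neq u$, and let $\nu$ be the image of
$\lambda_K$ under $\kappa\mapsto\kappa a^{-1}\kappa^{-1}$. This measure
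is invariant under conjugation by $K$ and by $A$, so $\hnu(U)=cI$ by
Schur's lemma. Moreover
\[ \operatorname{Re}c=\int_K\operatorname{Re}
\langle U(\kappa a\kappa^{-1})u,u\rangle\,d\lambda_K(\kappa)<1, \]
since the integrand is continuous, at most $1$, and less than $1$ at
$\kappa=e$.

Put $\theta:=\delta_e-\nu$. With the notation of \eqref{leb},
$\theta*(\mu^{rj}-\omega^j)\in L^1_0(G)$ for every $j\gr1$. Mixing
therefore gives $\limsup_n\norm{\theta*\mu^n}\ls2\norm{\omega}^j$ for
every $j$. Consequently
\[ \abs{1-c}\,\norm{\hmu(U)^n}
=\norm{\hmu(U)^n\,\widehat{\theta}(U)}\ls\norm{\theta*\mu^n}\to0 .\]
Thus $\norm{\hmu(U)^n}<1$ for some $n$, and
$\varrho\bigl(\hmu(U)\bigr)<1$.
\end{proof}

\section{Open Semigroups and Open Subgroups}\label{open}

The two lemmas of this Section will be applied to the space-time group
$G\times\Z$.

\begin{lemma}\label{semigroup}
Let $S$ be a non-empty open sub-semigroup of a motion group. Then
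$SS^{-1}$ is an open subgroup, and each of its compact subsets lies in
$St^{-1}$ for some $t\in S$.
\end{lemma}

\begin{proof}
We claim that $sS$ meets $A$ for every $s\in S$. Indeed, $T:=\pi(sS)$ is
an open sub-semigroup of $K$; let $\kappa\in T$. The sequence
$(\kappa^j)_{j\gr1}$ has a cluster point, so the neighborhood
$\kappa^{-1}T$ of $e$ in $K$ contains $\kappa^{-n}$ for some $n\gr2$.
Hence $e=\kappa^{n-1}\kappa^{1-n}\in T$, as claimed.

Given $s,s'\in S$, pick $a\in sS\cap A$ and $a'\in s'S\cap A$. Then
$t:=aa'=a'a$ belongs to $sS\cap s'S$, and so
$Ss^{-1}\cup S(s')^{-1}\subseteq St^{-1}$. The open sets $St^{-1}$,
$t\in S$, are thus directed by inclusion, and every compact subset of
their union $SS^{-1}$ lies in one of them. In particular any two points
$x,y\in SS^{-1}$ lie in a common $St^{-1}$, whence $xy^{-1}\in SS^{-1}$.
\end{proof}

For the second lemma we recall a textbook result
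\cite[Section 3.3]{Fol}.

\begin{fact}\label{pos}
On a locally compact group $G$, the continuous functions $\phi$ of
positive type with $\norm{\phi}_\infty\ls1$ form a weak$^*$ compact
convex set $\mathcal{P}\subseteq L^\infty(G)$. Its non-zero extreme
points are the functions $\langle V(\cdot)u,u\rangle$ with $V$
irreducible and $\norm{u}=1$.
\end{fact}

\begin{lemma}\label{subgroup}
An open proper subgroup $H$ of a locally compact group $G$ fixes a unit
vector in some non-trivial irreducible representation of $G$.
\end{lemma}

\begin{proof}
Consider the convex set
$\mathcal{F}:=\set{\phi\in\mathcal{P}\colon\phi=1\text{ on }H}$. As $H$
is open, the defining condition says that
$\int f\phi\,d\lambda_G=\int f\,d\lambda_G$ for all $f\in C_c(G)$
supported in $H$, so $\mathcal{F}$ is weak$^*$ compact. As $1$ is an
extreme point of the unit disc, $\mathcal{F}$ is a face of
$\mathcal{P}$. It contains the indicator function of $H$, which is a
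diagonal coefficient of the permutation representation on $\ell^2(G/H)$
and is not constant. By the Krein--Milman theorem, $\mathcal{F}$ has an
extreme point $\phi$ other than the constant $1$. Then $\phi$ is extreme
in $\mathcal{P}$, so $\phi=\langle V(\cdot)u,u\rangle$ as in Fact
\ref{pos}. Here $V$ is non-trivial because $\phi\not\equiv1$, and $H$
fixes $u$ because $\phi=1$ on $H$.
\end{proof}

\section{A Lower Bound for Convolution Powers}\label{lower}

Condition \eqref{SR} enters only through the following consequence of
it:
\begin{equation}\label{NE}
\hmu(U)\text{ has no eigenvalue of modulus one}\qquad
\forall\,[U]\in\NT .
\end{equation}

\begin{proposition}\label{minor}
Let $\mu$ be a spread-out probability measure on a motion group $G$
which satisfies \eqref{NE}. For every compact $C\subseteq G$ there are
$n\gr1$, $t\in G$ and $c>0$ such that $\mu^n\gr c\lambda_G$ on $Ct$.
\end{proposition}

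\begin{proof}
Let $S$ be the set of pairs $(x,n)\in G\times\Z$, $n\gr1$, such that
$\mu^n\gr c\lambda_G$ on some neighborhood $W$ of $x$, for some $c>0$.
It is open. It is non-empty, because with $g$ as in \eqref{leb} and
$g_1:=\min(g,1)$, the measure $\mu^{2r}$ dominates the non-zero
continuous function $g_1*g_1\gr0$. Next, for $m\gr1$,
\begin{equation}\label{absorb}
y\in\supp\mu^m,\quad(x,n)\in S\quad\Longrightarrow\quad(yx,m+n)\in S .
\end{equation}
To see this, take $c$ and $W$ as above, and open neighborhoods $Y$ of
$y$ and $W'$ of $yx$ with $Y^{-1}W'\subseteq W$. Then $\mu^m(Y)>0$, and
for Borel sets $B\subseteq W'$,
\[ \mu^{m+n}(B)\gr\int_Y\mu^n(v^{-1}B)\,d\mu^m(v)
\gr c\,\mu^m(Y)\,\lambda_G(B). \]

Since $(y,m)\in S$ implies $y\in\supp\mu^m$, \eqref{absorb} shows that
$S$ is a semigroup. Now $G\times\Z$ is a motion group, with Abelian part
$A\times\Z$, so $H:=SS^{-1}$ is an open subgroup by Lemma
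\ref{semigroup}. By \eqref{absorb} again, $(y,1)\in H$ for all
$y\in\supp\mu$.

Let $V$ be an irreducible representation of $G\times\Z$ in which $H$
fixes a unit vector $u$. By Schur's lemma $V(x,n)=z^nU(x)$, where
$\abs{z}=1$ and $U$ is an irreducible representation of $G$. For
$y\in\supp\mu$, the equality $V(y,1)u=u$ reads $U(y^{-1})u=zu$, and
integration gives $\hmu(U)u=zu$. By \eqref{NE}, $U$ is trivial. Hence
$z=1$ and $V$ is trivial too. It follows from Lemma \ref{subgroup} that
$H=G\times\Z$.

Lemma \ref{semigroup} now provides $(t,n)\in S$ with
$C\times\set{0}\subseteq S\,(t,n)^{-1}$, that is,
$Ct\times\set{n}\subseteq S$. By compactness, one constant $c$ serves
for all of $Ct$.
\end{proof}

\section{The Mixing Criterion}\label{mixing}

We can now prove the main result.

\begin{theorem}\label{main}
For a spread-out probability measure $\mu$ on a motion group
$G=A\times_\varphi K$, the following are equivalent\textup{:}
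\begin{enumerate}
\item[\textup{(i)}] $\mu$ is mixing by convolutions\textup{;}
\item[\textup{(ii)}] $\varrho\bigl(\hmu(U)\bigr)<1$ for all
$[U]\in\NT$\textup{;}
\item[\textup{(iii)}] $\mu$ satisfies \eqref{NE}.
\end{enumerate}
\end{theorem}

Proposition \ref{necessity} gives (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii) is trivial. Assume (iii) for the rest of the
Section. For $\theta\in M(G)$ the sequence $\norm{\theta*\mu^n}$ is
non-increasing, and we set
\[ q(\theta):=\lim_{n\to\infty}\norm{\theta*\mu^n},\qquad
p(\theta):=\sup_\nu q(\theta*\nu), \]
where $\nu$ runs over the probability measures in $M(G)$. These are
seminorms, and for every such $\nu$,
\[ q(\theta*\mu)=q(\theta)\ls p(\theta)\ls\norm{\theta},\qquad
p(\theta*\nu)\ls p(\theta). \]
It is enough to show that $p(\theta)=0$ whenever $\theta(G)=0$.

Let $\mathcal{D}$ be the set of probability measures with a density in
$C_c(G)$. For $\tau\in\mathcal{D}$ the map $x\mapsto\delta_x*\tau$ is
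norm-continuous, and $\theta*\tau=\int_G\delta_x*\tau\,d\theta(x)$ as a
Bochner integral in $L^1(G)$. Being a continuous seminorm, $p$ satisfies
the triangle inequality for such integrals.

\begin{lemma}\label{insert}
For all $\theta\in M(G)$ and $\tau\in\mathcal{D}$,
\[ p(\theta)\ls\sup_{y\in G}p(\theta*\delta_y*\tau). \]
\end{lemma}

\begin{proof}
Call the right-hand side $M$. Proposition \ref{minor}, with
$C=\supp\tau$, allows us to write
$\mu^n=\epsilon\,\tau*\delta_t+(1-\epsilon)\nu'$, where $0<\epsilon<1$
and $\nu'$ is a probability measure. For every probability measure
$\nu$,
\[ q(\theta*\nu)=q(\theta*\nu*\mu^n)
\ls\epsilon\,p(\theta*\nu*\tau)+(1-\epsilon)\,p(\theta)
\ls\epsilon M+(1-\epsilon)\,p(\theta), \]
the last step because
$\theta*\nu*\tau=\int_G\theta*\delta_y*\tau\,d\nu(y)$. Taking the
supremum over $\nu$ and rearranging, we get $p(\theta)\ls M$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
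Fix $\tau_0\in\mathcal{D}$. We first show that
\begin{equation}\label{period}
p(\delta_a-\delta_e)=0\qquad\forall\,a\in A .
\end{equation}
Let $C\subseteq A$ be the conjugacy class of $a$ and let $N\gr1$. Since
$C$ is compact, there are $b_1,\ldots,b_m\in C$ such that each $b\in C$
satisfies $\norm{(\delta_b-\delta_{b_i})*\tau_0}\ls1/N$ for some $i$.
Let $\nu$ be the convolution product of the $m$ averages
$N^{-1}\sum_{j=0}^{N-1}\delta_{b_i^j}$, and put
$\tau:=\nu*\tau_0\in\mathcal{D}$. Measures on $A$ commute, so
$\norm{(\delta_{b_i}-\delta_e)*\nu}\ls2/N$ by telescoping, and for $b$
and $i$ as above,
\[ \norm{(\delta_b-\delta_e)*\tau}
\ls\norm{\nu*(\delta_b-\delta_{b_i})*\tau_0}
+\norm{(\delta_{b_i}-\delta_e)*\nu*\tau_0}\ls3/N . \]
For any $y\in G$ we have
$(\delta_a-\delta_e)*\delta_y=\delta_y*(\delta_b-\delta_e)$ with
$b=y^{-1}ay\in C$. Lemma \ref{insert} therefore gives
$p(\delta_a-\delta_e)\ls3/N$, which proves \eqref{period}.

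Now take $\tau:=\lambda_K*\tau_0\in\mathcal{D}$ instead. If $x=a\kappa$
with $a\in A$ and $\kappa\in K$, then
$\delta_x*\tau-\tau=(\delta_a-\delta_e)*\tau$. So by \eqref{period},
$p(\delta_x*\tau-\tau)=0$ for all $x\in G$. If $\theta(G)=0$, then
\[ \theta*\delta_y*\tau=\int_G(\delta_{xy}*\tau-\tau)\,d\theta(x), \]
and hence $p(\theta*\delta_y*\tau)=0$ for all $y\in G$. By Lemma
\ref{insert}, $p(\theta)=0$. In particular $q$ vanishes on $L^1_0(G)$,
which is (i).
\end{proof}

\section{Ergodicity and Weak Mixing}

A probability measure $\mu$ is \emph{ergodic by convolutions},
respectively \emph{weakly mixing by convolutions}, if
\[ \Bigl\lVert\frac1n\sum_{k=0}^{n-1}f*\mu^k\Bigr\rVert_1\to0,
\qquad\text{respectively}\qquad
\frac1n\sum_{k=0}^{n-1}
\Bigl\lvert\int_G(f*\mu^k)\,h\,d\lambda_G\Bigr\rvert\to0, \]
for all $f\in L^1_0(G)$ and $h\in L^\infty(G)$. Following
\cite[Section 7]{AG}, we detect eigenvalues by means of a matrix
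coefficient.

\begin{lemma}\label{eigen}
Let $\mu$ be a probability measure and $[U]\in\NT$. If $\hmu(U)$ has an
eigenvalue $z$ with $\abs{z}=1$, then there are $f\in L^1_0(G)$ and
$h\in L^\infty(G)$ such that $\int_G(f*\mu^k)\,h\,d\lambda_G=z^k$ for
all $k\gr0$.
\end{lemma}

\begin{proof}
Let $u$ be a unit eigenvector and $h(x):=\langle U(x^{-1})u,u\rangle$.
Since $G$ does not fix $u$, the continuous function $h$ is not constant,
so $\int_G fh\,d\lambda_G=1$ for some $f\in L^1_0(G)$. As $\hmu(U)$ is a
contraction, $\hmu(U)^*u=\bar{z}u$. Thus
\[ \int_G(f*\mu^k)\,h\,d\lambda_G
=\langle\hmu(U)^k\widehat{f}(U)u,u\rangle
=z^k\langle\widehat{f}(U)u,u\rangle=z^k .\qedhere \]
\end{proof}

\begin{corollary}\label{erg}
A spread-out probability measure $\mu$ on a motion group is ergodic by
convolutions if and only if it satisfies \eqref{S}.
\end{corollary}

\begin{proof}
The measure $\nu:=\frac12(\delta_e+\mu)$ is spread-out, and the spectrum
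of $\hnu(U)=\frac12\bigl(I+\hmu(U)\bigr)$ can meet the unit circle only
at $1$. So \eqref{S} for $\mu$ is the same as \eqref{SR} for $\nu$.

If $\mu$ is ergodic, Lemma \ref{eigen} shows that $1$ is not an
eigenvalue of $\hmu(U)$ for any $[U]\in\NT$. Then $\nu$ satisfies
\eqref{NE}, and hence \eqref{SR} by Theorem \ref{main}.

Conversely, if $\nu$ satisfies \eqref{SR} then it is mixing, so each
$f\in L^1_0(G)$ is the limit of the functions $f-f*\nu^m$. These have
the form $g-g*\mu$ with $g\in L^1(G)$, and their ergodic averages tend
to $0$ by telescoping. The averaging operators are contractions, so the
same holds for $f$.
\end{proof}

\begin{corollary}\label{weak}
For spread-out probability measures on a motion group, weak mixing by
convolutions is equivalent to mixing by convolutions.
\end{corollary}

\begin{proof}
Weak mixing implies \eqref{NE} by Lemma \ref{eigen}, and hence mixing by
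Theorem \ref{main}. The converse is clear.
\end{proof}

\section{Concluding Remarks}

The spectral radius formula of \cite{AG} concerns arbitrary complex
measures, and the necessary conditions proved there hold in every CCR
group. We have bypassed these results and do not reprove them: our
argument depends on the positivity of $\mu$ and on the decomposition
$G=AK$.

The spread-out hypothesis cannot be omitted from the implication
(iii)$\Rightarrow$(i) of Theorem \ref{main}. B\'enard and Frisch
\cite{BF} show that if the commutator subgroup of a connected Lie group
contains an element with unbounded conjugacy class, then some
probability measure $\mu$, whose support generates a dense subgroup, has
a non-constant bounded harmonic function. This applies to the motion
group $\mathbb{R}^3\times_\varphi SO(3)$. For such a $\mu$, the measure
$\frac12(\delta_e+\mu)$ satisfies \eqref{NE} but is not mixing.

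\end{document}
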